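\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Prob}{\mathbf{Prob}}

\title[Colour Isomorphic Pairs by Linear Algebra]{An Elementary Proof of the
Liu--Yang Bound for Colour Isomorphic Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Yang proved that $f_2(n,T^{K_0})=O(n^{2a/b})$ when $T$ is a balanced
rooted tree of density $b/a\leq 2$ and $K_0$ is large. We give a short
self-contained proof, with an explicit $K_0$. The colouring still comes from
random polynomials, but it is analysed by linear algebra and one union bound.
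The Lang--Weil bound, the dimension theory of varieties and the study of
overlapping copies of $T$ are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Conlon and Tyomkyn~\cite{CT} asked how many colours a proper edge colouring of
$K_n$ needs if no coloured copy of a given graph is to be repeated. Here two
subgraphs are called \emph{colour isomorphic} if some isomorphism between them
keeps the colour of every edge.

\begin{definition}[\cite{CT}]
For a graph $H$, let $f_2(n,H)$ be the least number of colours in a proper edge
colouring of $K_n$ in which no two vertex disjoint copies of $H$ are colour
isomorphic.
\end{definition}

The graphs $H$ considered here come from the work of Bukh and Conlon~\cite{BC}.

\begin{definition}
A \emph{rooted tree} is a tree $T$ with a distinguished independent set $R$ of
\emph{roots}. Its \emph{$K$-th power} $T^K$ is formed from $K$ disjoint copies
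of $T$ by identifying the $K$ copies of each root. Throughout, we put
$U=V(T)\setminus R$, $r=|R|$, $a=|U|$ and $b=e(T)\geq 1$.
\end{definition}

\begin{definition}
The \emph{density} of $T$ is $b/a$. For $S\subseteq U$, let $e(S)$ count the
edges of $T$ that meet $S$. The rooted tree $T$ is \emph{balanced} if
\begin{equation}\label{balance}
a\cdot e(S)\geq b\,|S| \qquad\text{for every } S\subseteq U.
\end{equation}
\end{definition}

We reprove the main theorem of Liu and Yang (Theorem 1.1 of~\cite{LY}). Their
statement leaves $K_0$ unspecified and is otherwise the same.

\begin{theorem}\label{main}
Let $T$ be a balanced rooted tree with $2a\geq b$, and put
\begin{equation}\label{constants}
m=2rb+1,\qquad d=8bm,\qquad K_0=d^{2ab}+m.
\end{equation}
Then $f_2(n,T^{K_0})=O(n^{2a/b})$.
\end{theorem}

As in~\cite{LY}, the theorem also settles the case of denser trees.

\begin{coro}\label{dense}
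If $T$ is a rooted tree with $2a\leq b$, then $f_2(n,T^K)=\Theta(n)$ for every
sufficiently large $K$.
\end{coro}

The proof in~\cite{LY} uses Bukh's random polynomial method~\cite{Bukh15}, as
developed in~\cite{BC,CT}. It bounds high moments of the number of colour
isomorphic pairs of copies of $T$ on given roots, and then applies the
Lang--Weil bound. For this one has to count the independent constraints imposed
by arbitrarily overlapping pairs. A second moment computation and a second use
of Lang--Weil control the degrees in the colour classes.

For uncoloured problems there are known ways around Lang--Weil. Common
neighbourhoods are bounded in~\cite{Conlon,Bukh24,CLYY} by showing that certain
varieties have dimension zero and applying B\'ezout's theorem. Closest to our
setting, Yuang Yang~\cite{Yang} recently excluded a power of any balanced rooted
graph from a random algebraic graph. That argument combines the overlap
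inequality of~\cite{BC} with transcendence degrees, a uniform bound for
quasi-finite maps and Chevalley's theorem.

Our proof makes no attempt to show that a variety is finite. Once the roots are
fixed, a colour isomorphic pair of copies of $T$ is a zero of $2ab$ polynomials
in $2ab$ variables, and we look at the Jacobian matrix there. At most $d^{2ab}$
zeros have an invertible Jacobian, whatever the polynomials are. On the other
hand, \eqref{balance} says that the kernel of the Jacobian has bounded expected
size, so over $\F_q$ the Jacobian is singular with probability $O(1/q)$. For $m$
\emph{disjoint} pairs these savings multiply, and they outweigh the number of
choices for the roots. The degrees in the colour classes are bounded by
construction.

Section~\ref{prelim} proves two standard facts about polynomials, and
Section~\ref{upper} proves Theorem~\ref{main} and Corollary~\ref{dense}.
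Section~\ref{final} contains some comments and a problem.

\section{Preliminaries}\label{prelim}

Let $\F$ be a finite field. Degree always means total degree. For distinct
points $z_1,\dots,z_N\in\F^s$, there are polynomials $p_1,\dots,p_N$ with
\begin{equation}\label{lagrange}
\deg p_i\leq N-1,\qquad p_i(z_i)=1,\qquad p_i(z_j)=0\quad (j\neq i).
\end{equation}
Indeed, let $p_i$ be the product, over $j\neq i$, of an affine function equal to
$1$ at $z_i$ and to $0$ at $z_j$.

The first lemma is Hermite interpolation. Using the independence of values and
first derivatives to estimate the chance of a singular point is an idea familiar
from Poonen's work on Bertini theorems~\cite{Poonen}.

\begin{lemma}\label{hermite}
Let $z_1,\dots,z_N\in\F^2$ be distinct, let $d\geq 2N$, and let $P\in\F[X,Y]$ be
a uniformly random polynomial of degree less than $d$. Then the $3N$ elements
$P(z_i)$, $\partial_XP(z_i)$, $\partial_YP(z_i)$ are independent and uniform in
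$\F$.
\end{lemma}

\begin{proof}
These elements depend linearly on $P$, so it is enough to show that the
resulting map to $\F^{3N}$ is onto. Write $z_i=(x_i,y_i)$. The polynomials
$p_i^2$, $(X-x_i)p_i^2$ and $(Y-y_i)p_i^2$ have degree less than $d$. At $z_j$
with $j\neq i$, their values and first derivatives vanish. At $z_i$, these form
the triples $(1,*,*)$, $(0,1,0)$ and $(0,0,1)$, which span $\F^3$.
\end{proof}

Let $G=(G_1,\dots,G_s)$ be a system of $s$ polynomials in $s$ variables over
$\F$. A zero $z\in\F^s$ of $G$ is \emph{simple} if the Jacobian matrix of $G$ at
$z$ is invertible, and \emph{singular} otherwise. The next lemma is a well-known
weak form of B\'ezout's theorem; see~\cite{Wooley,BSVX} for earlier elementary
proofs. It requires no assumption on the singular zeros.

\begin{lemma}\label{bezout}
If $G_1,\dots,G_s$ have degree at most $d$, then $G$ has at most $d^s$ simple
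zeros.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_N$ be the simple zeros, and take $p_i$ as in~\eqref{lagrange}.
For $\alpha\in\mathbb Z_{\geq0}^s$, write
$G^\alpha=G_1^{\alpha_1}\cdots G_s^{\alpha_s}$ and
$|\alpha|=\alpha_1+\dots+\alpha_s$. We claim that the polynomials $p_iG^\alpha$
are linearly independent.

Consider a nontrivial finite combination $Q=\sum c_{i,\alpha}\,p_iG^\alpha$.
Choose a nonzero coefficient $c_{j,\beta}$ with $\ell=|\beta|$ as small as
possible, and let $J$ be the Jacobian matrix at $z_j$. Then $G(z_j+W)$ equals
$JW$ plus terms of higher degree in the variables $W$. So the homogeneous part
of degree $\ell$ of $Q(z_j+W)$ is
\[
\sum_{|\alpha|=\ell}\ \sum_{i=1}^N c_{i,\alpha}\,p_i(z_j)\,(JW)^\alpha
=\sum_{|\alpha|=\ell}c_{j,\alpha}\,(JW)^\alpha .
\]
This polynomial is nonzero, since $W\mapsto JW$ is an invertible change of
variables. Hence $Q\neq0$, as claimed.

For $|\alpha|\leq k$, the degree of $p_iG^\alpha$ is at most $dk+N$. Therefore
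$N\binom{k+s}{s}\leq\binom{dk+N+s}{s}$, and letting $k\to\infty$ gives
$N\leq d^s$.
\end{proof}

\section{Upper Bounds}\label{upper}

Let $T$, $m$, $d$ and $K_0$ be as in Theorem~\ref{main}. If $a>b$, the theorem
follows by giving every edge its own colour, so we assume $b\leq 2a\leq 2b$.

Let $q$ be a power of $2$, and let $L$ be the field with $q^b$ elements. Fix a
basis of $L$ over $\F_q$, which identifies $L$ with $\F_q^b$ and $L^2$ with
$\F_q^{2b}$. Let $\pi:L^2\to\F_q^{2a}$ be the projection onto the first $2a$
coordinates. Choose $P_1,P_2\in L[X,Y]$ of degree less than $d$, uniformly and
independently, and define $g=(g_1,g_2)$ by
\begin{equation}\label{def_g}
g_i(X,Y)=X^d+Y^d+P_i(X,Y)+P_i(Y,X).
\end{equation}
As $g$ is symmetric, we may colour the complete graph on $L$ by
\[
\chi(\{x,y\})=\pi\big(g(x,y)\big)\in\F_q^{2a}.
\]

Put $D=\partial_Xg$, so that $\partial_Yg(x,y)=D(y,x)$. The only property of the
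random choice that we need is the following.
\begin{itemize}
\item[$(*)$] As $\{x,y\}$ runs over any $2bm$ distinct edges, the $6bm$ vectors
$g(x,y)$, $D(x,y)$, $D(y,x)$ are independent and uniform in $L^2$.
\end{itemize}
To see this, write $P=(P_1,P_2)$. Up to non-random summands, the three vectors
are
\[
P(x,y)+P(y,x),\quad (\partial_XP)(x,y)+(\partial_YP)(y,x),\quad
(\partial_XP)(y,x)+(\partial_YP)(x,y).
\]
The edges give $4bm=d/2$ distinct points $(x,y)$, $(y,x)$ of $L^2$. By
Lemma~\ref{hermite}, all the displayed summands, over all the edges, are
independent and uniform. This proves $(*)$.

Next we write down the equations for a colour isomorphic pair. Two copies of $T$
are described by the two images $x_v,y_v\in L$ of each vertex $v$. We collect
these as
\[
\omega=(x_v,y_v)_{v\in R}\in L^{2r},\qquad
z=(x_v,y_v)_{v\in U}\in L^{2a}=\F_q^{2ab}.
\]
Corresponding edges have equal colours exactly when $z$ is a zero of
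\[
G_\omega(z)=\Big(\pi\big(g(x_u,x_v)-g(y_u,y_v)\big)\Big)_{uv\in E(T)}
\in\F_q^{2ab}.
\]
Expansion in our basis turns a homogeneous polynomial over $L$ into $b$
homogeneous polynomials of the same degree over $\F_q$. Thus $G_\omega$ is a
system of $2ab$ polynomials of degree at most $d$ in $2ab$ variables over
$\F_q$. For the same reason, its Jacobian $J_\omega(z)$ can be found by
expanding $G_\omega(z+w)$ over $L$ and keeping the terms linear in $w$. For
$w=(\xi_v,\eta_v)_{v\in U}\in L^{2a}$, the block of $J_\omega(z)w$ indexed by
the edge $uv$ is therefore
\begin{equation}\label{jacobian}
\pi\big(\xi_uD(x_u,x_v)+\xi_vD(x_v,x_u)-\eta_uD(y_u,y_v)-\eta_vD(y_v,y_u)\big),
\end{equation}
where we set $\xi_v=\eta_v=0$ for $v\in R$.

\begin{prop}\label{no_pair}
The probability that $\chi$ contains two vertex disjoint colour isomorphic
copies of $T^{K_0}$ is at most $2^{am}/q$.
\end{prop}

\begin{proof}
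Two such copies give some $\omega$ and zeros $z_1,\dots,z_{K_0}$ of $G_\omega$
such that the elements of $L$ listed in $\omega,z_1,\dots,z_{K_0}$ are all
distinct. By Lemma~\ref{bezout}, at least $K_0-d^{2ab}=m$ of these zeros are
singular. So we fix a tuple $(\omega,z_1,\dots,z_m)\in L^{2r+2am}$ with distinct
entries, and bound the probability that every $z_j$ is a singular zero of
$G_\omega$.

The tuple describes two vertex disjoint copies of $T^m$. Since no edge of $T$
joins two roots, the $2m$ copies of $T$ involved are edge disjoint, and $(*)$
applies to their $2bm$ edges. The vector $G_\omega(z_j)$ is determined by the
values of $g$ on the $j$-th pair of copies of $T$, and the matrix
$J_\omega(z_j)$ by the values of $D$ on that pair. Hence these $m$ vectors and
$m$ matrices are mutually independent, and
\begin{equation}\label{zero}
\Prob\big[G_\omega(z_j)=0\big]=q^{-2ab}.
\end{equation}

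We now count the vectors in the kernel of $J=J_\omega(z_j)$. Fix $w\in L^{2a}$,
with support $S=\{v\in U:(\xi_v,\eta_v)\neq(0,0)\}$. If the edge $uv$ meets $S$,
then one of the four scalars in~\eqref{jacobian} is nonzero, so by $(*)$ this
block of $Jw$ is uniform in $\F_q^{2a}$. Different blocks are independent, and
the blocks of the remaining edges vanish. Thus $\Prob[Jw=0]=q^{-2a\,e(S)}$. At
most $q^{2b|S|}$ vectors $w$ have support $S$, so the balance
condition~\eqref{balance} gives
\[
\mathbb E\,|\ker J|\leq\sum_{S\subseteq U}q^{2b|S|-2a\,e(S)}\leq 2^a .
\]
The kernel of a singular matrix over $\F_q$ has at least $q$ elements. By
Markov's inequality,
\begin{equation}\label{singular}
\Prob\big[J_\omega(z_j)\text{ is singular}\big]\leq 2^a/q.
\end{equation}

There are at most $q^{2rb+2abm}$ tuples. By \eqref{zero}, \eqref{singular} and
independence, the probability in the statement is at most
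\[
q^{2rb+2abm}\Big(q^{-2ab}\cdot\frac{2^a}{q}\Big)^m
=2^{am}q^{2rb-m}=\frac{2^{am}}{q}. \qedhere
\]
\end{proof}

It remains to make the colouring proper. Counting the roots of a polynomial in
one variable for this purpose, and then splitting the colour classes, follows
the treatment of cycles in~\cite{CT}.

\begin{proof}[End of the proof of Theorem~\ref{main}]
Let $n>2^{abm}$, and let $q$ be the power of $2$ with
$n^{1/b}\leq q<2n^{1/b}$. Then $q>2^{am}$, so by Proposition~\ref{no_pair} we
can fix $P_1,P_2$ such that $\chi$ has no two vertex disjoint colour isomorphic
copies of $T^{K_0}$.

Since $2a\geq b$, the colour of $\{x,y\}$ determines $g_1(x,y)\in L$. For every
$x$, the polynomial $g_1(x,Y)$ is monic of degree $d$ by~\eqref{def_g}, so it
takes each value at most $d$ times. Hence every colour class has maximum degree
at most $d$, and can be split greedily into at most $2d-1$ matchings. Give each
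matching its own colour. The new colouring is proper, and copies that are colour
isomorphic in it were already colour isomorphic in $\chi$. Restricting to any
$n$ vertices, we obtain
\[
f_2(n,T^{K_0})\leq 2d\,q^{2a}\leq 2^{2a+1}d\,n^{2a/b}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dense}]
We use the reduction from~\cite{LY}. The tree has $r=b+1-a>a$ roots, each with a
neighbour in $U$, so two roots share a neighbour. Thus $T^K$ contains the $K$-th
power of the two-edge path rooted at its ends. This path is balanced of density
$2$, so Theorem~\ref{main} gives $f_2(n,T^K)=O(n)$ for all large $K$. The $n-1$
edges at a vertex need distinct colours, which gives the lower bound.
\end{proof}

\section{Some Further Discussions}\label{final}

The proof of Theorem~\ref{main} uses only~\eqref{balance} and the independence
of $R$. So the theorem holds, with the same $K_0$, for every balanced rooted
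graph with independent roots and $2a\geq b$, whether or not it is a tree.

The exponent $2a/b$ cannot be lowered in general. The spider with $s\geq2$ legs
of length two, rooted at its leaves, is balanced with $a=s+1$ and $b=2s$. Its
$t$-th power is the $1$-subdivision $K_{s,t}^{\mathrm{sub}}$ of $K_{s,t}$, so
$f_2(n,K_{s,t}^{\mathrm{sub}})=O(n^{1+1/s})$ for large $t$. Liu and
Yang~\cite{LY} proved a matching lower bound by a separate embedding argument,
which we have not revisited.

Finally, the value of $K_0$ in~\eqref{constants} is presumably far too large.
For trees with two roots, Conjecture B of~\cite{LY} would allow $K_0=2$. This
suggests the following question.

\medskip
\noindent\textbf{Problem A.} Does Theorem~\ref{main} hold with $K_0$ bounded by
a polynomial in $b$?

\end{document}
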